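\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hit}{Hit}
\newcommand{\pname}[1]{\textsc{#1}}

\title{A Simpler Fixed-Parameter Approximation for $k$-Center\\
in Low Highway Dimension Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \pname{$k$-Center} problem asks for $k$ vertices of a graph with edge
lengths that minimize the largest distance from a vertex to the chosen set.
Feldmann~[ICALP~2015, Algorithmica~2019] gave a $3/2$-approximation for graphs
of highway dimension~$h$ with running time $2^{O(kh\log h)}\cdot n^{O(1)}$, or
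$3^{kh}\cdot n^{O(1)}$ if an oracle supplies sparse shortest path covers.

We give a short proof of this theorem that uses no outside results. We guess a
rounded distance from each hub to the optimum centers, greedily extend the
guess to a list of balls, and compute a smallest set hitting these balls. No
decomposition of the graph or of the optimum solution is needed, and a maximal
family of disjoint paths replaces the approximation of shortest path covers.
The proof also lowers the first running time to $2^{O(kh)}\cdot n^{O(1)}$, and
it gives the same factor $3/2$ for \pname{weighted $k$-Center}.
\end{abstract}

\section{Introduction}

An instance of \pname{$k$-Center} consists of an integer $k$ and an undirected
graph $G=(V,E)$ with $n$ vertices and positive edge lengths. We write $\dist$
for the shortest-path distance and $B_v(r)=\{u\in V\mid\dist(u,v)\le r\}$ for a
ball. The \emph{cost} of a set $C\subseteq V$ of \emph{centers} is
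$\max_{v\in V}\dist(v,C)$, and the task is to minimize it subject to
$|C|\le k$. Throughout, $C^*$ is an optimum solution and $\rho^*$ is its cost.
We ignore the trivial cases $\rho^*=0$ and $\rho^*=\infty$, so $\rho^*$ is one
of the at most $n^2$ finite positive distances in~$G$.

A typical application is to place facilities in a transportation network. Long
routes in such networks tend to pass through a few important junctions, and
Abraham et al.~\cite{AFGW} proposed the \emph{highway dimension} to measure
this effect. Of its several definitions we use the general one adopted by
Feldmann~\cite{Fel}.

\begin{dfn}\label{dfn:spc}
A \emph{shortest path cover} for scale $r>0$ is a set of vertices, called
\emph{hubs}, that meets every shortest path with length in $(r,2r]$. It is
\emph{locally $h$-sparse} if each ball $B_v(2r)$ contains at most $h$ hubs.
The \emph{highway dimension} of $G$ is the least $h$ for which every scale has
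a locally $h$-sparse shortest path cover.
\end{dfn}

A \emph{$c$-approximation} is a set of at most $k$ centers with cost at most
$c\rho^*$. The factor $2$ can be reached in polynomial time~\cite{HS}. Any
smaller constant is W[2]-hard for the parameter $k$, and NP-hard on graphs of
highway dimension $O(\log^2 n)$~\cite{Fel}. The main theorem of~\cite{Fel} says
that $3/2$ is possible when $k$ and $h$ are both parameters. We prove it in the
following form. As in~\cite{Fel}, the algorithm is given $h$.

\begin{thm}\label{thm:alg}
On $n$-vertex graphs of highway dimension $h$, a $3/2$-approximation for
\pname{$k$-Center} can be computed in time $2^{O(kh)}\cdot n^{O(1)}$. With an
oracle for locally $h$-sparse shortest path covers, it can be computed in time
$3^{kh}\cdot n^{O(1)}$.
\end{thm}

The second bound is the one in~\cite{Fel}, and the first improves on the
original $2^{O(kh\log h)}\cdot n^{O(1)}$. Shortest paths do not have to be
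unique.

\subsection{Used techniques}

The proof in~\cite{Fel} first shows that the vertices far from all hubs form
well-separated clusters. It then splits $C^*$ into three classes, guesses two
sets of hubs, and finds substitutes for each class by a different method. One
has to check that there are at most $k$ substitutes and, more delicately, that
they cover the graph. The hubs come from an approximation algorithm based on
VC-dimension~\cite{ADFGW}, applied after perturbing the edge lengths.

We do not construct substitutes. Instead we write down a list of balls such that
\emph{$C^*$ itself} hits all of them, and \emph{every} set hitting all of them
has cost at most $\frac32\rho^*$. The list starts with one ball around each
hub, whose radius is a guess for the distance from the hub to $C^*$. These
balls take care of all vertices farther than $\rho^*/2$ from $C^*$, because
such a vertex reaches its center through a hub. So if a vertex is left over,
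the ball of radius $\rho^*/2$ around it contains an optimum center, and we may
add that ball to the list. We repeat this until no vertex is left over.

This argument tolerates hubs that are only close to the shortest paths. Such
hubs can be found greedily, which removes the need for VC-dimension and for the
perturbation.

\subsection{Generalizations}

Since $C^*$ is a solution of the hitting set instance, the proof does not
depend on all centers having the same price. In Section~\ref{sec:general} this
gives a $3/2$-approximation for \pname{weighted $k$-Center}, for which the
factor obtained in~\cite{Fel} is~$2$.

\subsection{Related work}

The closest work is~\cite{Fel}, and we know of no other proof of its main
theorem. We keep three of its ideas: working at scale $\rho^*/2$, bounding the
number of hubs at this scale by $kh$, and sharing one dynamic programming table
among all guesses.

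Our other ingredients are also familiar, and the contribution lies in combining
them. Adding a ball at a left-over vertex is the greedy step of Hochbaum and
Shmoys~\cite{HS}. Collecting balls that must contain a center, rather than
fixing the centers at once, is also the approach of Abbasi et al.~\cite{Abb}.
Labelling vertices by rounded distances to the solution is used for bounded
treewidth by Katsikarelis, Lampis and Paschos~\cite{KLP}. Our recursion for
hitting sets is a form of the standard dynamic program over subsets for
\pname{Set Cover}~\cite{FKW}. Hubs that lie only on approximately shortest
paths are studied by Feldmann and Filtser~\cite{FF}.

Becker, Klein and Saulpic~\cite{BKS} obtain a $(1+\varepsilon)$-approximation
in time $f(k,h,\varepsilon)\cdot n^{O(1)}$ through an embedding into graphs of
bounded treewidth, and Feldmann and Vu~\cite{FV} extend it to suppliers and
outliers. These results need a more restrictive definition of highway
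dimension, so they do not imply Theorem~\ref{thm:alg}. Solving
\pname{$k$-Center} exactly is W[1]-hard for the parameter $(k,h)$~\cite{FM}.

The $O(\log h)$-approximation of~\cite{ADFGW} also refers to a more restrictive
definition. Blum et al.~\cite{BDFGZ} point out that no such guarantee is known
for the sparsity in Definition~\ref{dfn:spc}, and they prove a factor of
$O(\log n)$. This difficulty does not affect our algorithm, which never has to
construct a sparse shortest path cover.

\section{Hubs and disjoint paths versus vertex covers and matchings}
\label{sec:portals}

We first isolate the one property of hubs that we need. Below, $\rho$ is a
candidate for $\rho^*$, and the algorithm will round distances to multiples of
$\rho/\ell$. A detour is harmless as long as it leaves room for this rounding.

\begin{dfn}\label{dfn:portal}
Let $\rho>0$ and $\ell\in\{2,4\}$. A set $S\subseteq V$ is a
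\emph{$(\rho,\ell)$-portal set} if for all $u,v\in V$ with
$\rho/2<\dist(u,v)\le\rho$ there is an $x\in S$ with
\[
\dist(u,x)+\dist(x,v)\le \tfrac32\rho-\rho/\ell .
\]
\end{dfn}

The right-hand side is $\rho$ for $\ell=2$ and $\frac54\rho$ for $\ell=4$. In
the first case the oracle provides the portals. In the second we obtain them
from disjoint paths, in the way that a small vertex cover is obtained from a
maximal matching.

\begin{lem}\label{lem:portals}
Let $G$ have highway dimension $h$, and let $\rho>0$.
\begin{enumerate}
\item[(a)] Every locally $h$-sparse shortest path cover for scale $\rho/2$ is a
$(\rho,2)$-portal set. If $\rho=\rho^*$, its size is at most $kh$.
\item[(b)] In polynomial time one can compute a $(\rho,4)$-portal set whose
size is at most $8kh$ if $\rho=\rho^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $x$ to be a hub on a shortest $u$--$v$ path. If $\rho=\rho^*$, the
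balls $B_c(\rho)$ with $c\in C^*$ cover $V$, and each contains at most $h$
hubs.

(b) Fix one shortest path $P_{uv}$ for each pair with
$\rho/2<\dist(u,v)\le\rho$, and greedily select a maximal family of
vertex-disjoint paths among them. View each selected path as a segment, cut it
into eight pieces of length at most $\rho/8$, and put into $S$ one vertex from
each piece that contains a vertex. By maximality every $P_{uv}$ meets a
selected path, so it passes within distance $\rho/8$ of some $x\in S$. Hence
$\dist(u,x)+\dist(x,v)\le\rho+2\cdot\rho/8=\frac54\rho$. The selected paths
contain distinct hubs of a cover as in~(a). So if $\rho=\rho^*$, there are at
most $kh$ of them and $|S|\le 8kh$.
\end{proof}

\section{The fixed-parameter approximation algorithm}\label{sec:alg}

The algorithm works with lists of balls, where a ball $B_x(r)$ is stored as the
pair $(x,r)$. A set of vertices \emph{hits} a list if it intersects every ball
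in it. We say that
\[
B_x(r)\text{ \emph{serves} a vertex }v
\qquad\text{if}\qquad r+\dist(x,v)\le\tfrac32\rho .
\]
In this case a center placed anywhere in the ball is within distance
$\frac32\rho$ of $v$.

Algorithm~\ref{alg:main} guesses a radius for each portal, adds balls until
every vertex is served, and hits the resulting list with as few vertices as
possible. All arbitrary choices follow a fixed order of $V$. The while loop
stops after at most $n$ rounds, since $B_q(\rho/2)$ serves $q$.

\begin{algorithm}[ht]
\caption{A $3/2$-approximation for \pname{$k$-Center}}\label{alg:main}
\DontPrintSemicolon
\ForEach{finite positive distance $\rho$ in $G$, in increasing order}{
  get a $(\rho,\ell)$-portal set $S$ from Lemma~\ref{lem:portals}, using (a)
  with the oracle and (b) without\;
  skip $\rho$ if $|S|>kh$ in case (a), or if $|S|>8kh$ in case
  (b)\label{line:skip}\;
  \ForEach{function $t\colon S\to\{\rho/\ell,2\rho/\ell,\dots,\rho\}$}{
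    $L_t\gets$ the list of \emph{portal balls} $B_x(t(x))$, $x\in S$\;
    \While{some vertex $q$ is served by no ball of $L_t$}{
      insert the \emph{greedy ball} $B_q(\rho/2)$ at the front of $L_t$\;
    }
    $C\gets$ a smallest set hitting $L_t$\label{line:hit}\;
    \lIf{$|C|\le k$}{\Return $C$}
  }
}
\end{algorithm}

The next lemma is the whole correctness argument.

\begin{lem}\label{lem:correct}
Every set that hits a list $L_t$ has cost at most $\frac32\rho$. If
$\rho=\rho^*$, then $C^*$ hits $L_t$ for some $t$.
\end{lem}

\begin{proof}
The first claim holds because every vertex is served by a ball of $L_t$.

For the second, let $t(x)$ be the least positive multiple of $\rho/\ell$ that
is at least $\dist(x,C^*)$. Then $t(x)\le\rho$, and $C^*$ hits all portal
balls. Consider a vertex $q$ whose closest center $c\in C^*$ is at distance
more than $\rho/2$. Since $\dist(c,q)\le\rho$, Definition~\ref{dfn:portal}
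gives an $x\in S$ with
\[
t(x)+\dist(x,q)\;\le\;\rho/\ell+\dist(c,x)+\dist(x,q)\;\le\;\tfrac32\rho .
\]
So $q$ is served from the start, and the while loop never picks it. Therefore
every greedy ball $B_q(\rho/2)$ contains a vertex of $C^*$.
\end{proof}

It remains to implement line~\ref{line:hit}. Let $L-c$ be the list $L$ with the
balls containing $c$ deleted. Define $\Hit(L)=\emptyset$ if $L$ is empty, and
otherwise
\begin{equation}\label{eq:hit}
\Hit(L)=\text{a smallest set of the form }\{c\}\cup\Hit(L-c)
\text{ with $c$ in the first ball of $L$.}
\end{equation}
Any set hitting $L$ contains such a vertex $c$, and its other vertices hit
$L-c$. By induction, $\Hit(L)$ is therefore a smallest set hitting $L$.

\begin{lem}\label{lem:time}
For fixed $\rho$ and $S$, the sets $\Hit(L_t)$ for all $t$ can be computed in
total time $(3\ell/2)^{|S|}\cdot n^{O(1)}$.
\end{lem}

\begin{proof}
Building the lists $L_t$ takes time $\ell^{|S|}\cdot n^{O(1)}$. We
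evaluate~\eqref{eq:hit} recursively and store the results in one table shared
by all $t$. Each distinct list then takes polynomial time, so it suffices to
count the lists that arise.

A list without greedy balls is determined by stating, for each portal, the
radius of its ball or that the ball was deleted. There are at most
$(\ell+1)^{|S|}\le(3\ell/2)^{|S|}$ such lists.

Call a ball \emph{small} if its radius is at most $\rho/2$. A greedy ball
$B_q(\rho/2)$ is disjoint from every small ball $B_x(r)$ behind it in $L_t$:
that ball does not serve $q$, so
\[
\dist(x,q)>\tfrac32\rho-r\ge \rho/2+r .
\]
Now suppose that $L$ arises from $L_t$ and still has a greedy ball. Greedy
balls come first, so every step leading to $L$ chose $c$ in a greedy ball and
deleted no other small ball. Thus $L$ is determined by $t$, the number of
greedy balls left, and the set of deleted portal balls, none of which is small.
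Each portal has either one of $\ell/2$ small radii, or one of $\ell/2$ larger
radii together with a bit saying whether its ball was deleted. This makes
$3\ell/2$ options per portal, and hence at most $n(3\ell/2)^{|S|}$ such lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:portals}, line~\ref{line:skip} does not skip $\rho^*$. By
Lemma~\ref{lem:correct}, the algorithm therefore stops at some $\rho\le\rho^*$
and returns at most $k$ centers of cost at most $\frac32\rho\le\frac32\rho^*$.
It tries at most $n^2$ values of~$\rho$. For each value that is not skipped, we
have $\ell=2$ and $|S|\le kh$ with the oracle, and $\ell=4$ and $|S|\le 8kh$
without it. By Lemma~\ref{lem:time} the running times are
$3^{kh}\cdot n^{O(1)}$ and $6^{8kh}\cdot n^{O(1)}$, respectively.
\end{proof}

\section{Generalization to weighted centers}\label{sec:general}

In \pname{weighted $k$-Center} every vertex has a positive integer weight, and
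the bound $k$ applies to the total weight of the centers.

\begin{crl}
Theorem~\ref{thm:alg} also holds for \pname{weighted $k$-Center}.
\end{crl}

\begin{proof}
Choose a set of least weight in~\eqref{eq:hit}, so that $\Hit(L)$ is a lightest
set hitting $L$, and return $C$ if its weight is at most $k$. An optimum
solution still has at most $k$ vertices, so Lemma~\ref{lem:portals} remains
valid. The proofs of Lemmas~\ref{lem:correct} and~\ref{lem:time} are unchanged.
\end{proof}

\section{Open problems}

We chose the constants in Lemma~\ref{lem:portals}(b) for simplicity, and they
leave a wide gap between the two running times. Can $3^{kh}\cdot n^{O(1)}$ be
achieved without an oracle? Can the base $3$ be lowered with one? Our argument
also does not address the question from~\cite{Fel} whether a factor below $2$
is possible with $h$ as the only parameter, since the number of portals grows
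with~$k$.

\end{document}
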